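# A MINKOWSKI TYPE TRACE INEQUALITY AND THE OPTIMAL DIMENSION DEPENDENCE IN THE FAITHFULNESS OF SQUASHED ENTANGLEMENT

Claude

*Autonomous unpublished manuscript*

**Abstract:** We show that the defect in the strong subadditivity of quantum entropy satisfies

$$S(\rho_{13})+S(\rho_{23})-S(\rho_{123})-S(\rho_3)\ \ge\ \frac{\Delta^2}{4d},$$

where $\Delta$ is the trace norm distance from $\rho_{12}$ to the separable states, and $d$ is the smaller of the first two dimensions. Earlier bounds of this kind had a constant of order $d^{-2}$, while antisymmetric states show that the constant cannot exceed $4/d$. The order of the best constant is thereby determined. The proof inserts an arbitrary observable into the three-space Minkowski inequality of Carlen and Lieb, and then differentiates at $p=1$.

## I. INTRODUCTION

Let $\rho=\rho_{123}$ be a density matrix on a product $\mathcal H_1\otimes\mathcal H_2\otimes\mathcal H_3$ of Hilbert spaces of finite dimensions $d_1,d_2,d_3$. Its marginals are written $\rho_{13}=\mathrm{Tr}_2\rho$, and so on. With $S(\rho)=-\mathrm{Tr}\,\rho\ln\rho$, put

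$$I(\rho)=S(\rho_{13})+S(\rho_{23})-S(\rho_{123})-S(\rho_3).\tag{1.1}$$

Strong subadditivity [LR] is the statement that $I(\rho)\ge0$. A density matrix on $\mathcal H_1\otimes\mathcal H_2$ is *separable* if it is a convex combination of product states, and we define

$$\Delta(\rho_{12})=\min\{\|\rho_{12}-\omega\|_1:\ \omega\ \text{separable}\}.\tag{1.2}$$

Our principal result compares these two quantities.

**Theorem 1** *Let $d=\min(d_1,d_2)$. Every density matrix $\rho$ satisfies*

$$I(\rho)\ \ge\ \frac{\Delta(\rho_{12})^2}{4d}.\tag{1.3}$$

*For each $d\ge2$, the largest constant $c_d$ for which $I(\rho)\ge c_d\,\Delta(\rho_{12})^2$ always holds obeys*

$$\frac1{4d}\le c_d\le\frac4d.\tag{1.4}$$

The upper bound in (1.4) comes from an example of Christandl, Schuch and Winter [CSW]. The new part is (1.3).

The squashed entanglement $E_{sq}(\rho_{12})$ of Christandl and Winter [CW] is the infimum of $\frac12I(\rho)$ over all extensions of $\rho_{12}$. Since $d_3$ does not appear in (1.3), that inequality says

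$$E_{sq}(\rho_{12})\ \ge\ \frac{\Delta(\rho_{12})^2}{8d}.\tag{1.5}$$

To place this among earlier results, recall that $I(\rho)=0$ forces $\rho_{12}$ to be separable [HJPW]. The first quantitative version, and with it the proof that $E_{sq}$ is *faithful*, i.e., positive on every entangled state, is due to Brandão, Christandl and Yard [BCY]. It involves the observables that can be measured with one-way communication,

$$W=\sum_jW_j\otimes M_j,\qquad W_j=W_j^*,\quad\|W_j\|\le1,\quad M_j\ge0,\quad\sum_jM_j=\mathbb 1.\tag{1.6}$$

Let $\Delta_\to$ be defined like $\Delta$, with $\|X\|_1$ replaced by the supremum of $\mathrm{Tr}\,XW$ over these $W$. The theorem of [BCY], with the constant obtained by Li and Winter [LW14], is $I\ge\frac12\Delta_\to^2$. When the smaller system is measured first, the two norms differ by a factor of at most $2d-1$, and the order of this factor cannot be improved [LPW]. The outcome is

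$$I(\rho)\ \ge\ \frac{\Delta(\rho_{12})^2}{2(2d-1)^2}.\tag{1.7}$$

A second proof of faithfulness [LW18], based on the recovery theorem of Fawzi and Renner [FR], gives worse powers. Lami [La] has recently bounded $E_{sq}$ from below by the PPT distillable entanglement, but that quantity vanishes on entangled states with positive partial transpose. As far as we know, the gap between the $d^{-2}$ of (1.7) and the $d^{-1}$ of [CSW] has remained open. Theorem 1 closes it, and improves on (1.7) for every $d\ge2$.

Our starting point is the Minkowski type inequality of Carlen and Lieb [CL, Theorem 3]. With their first two labels interchanged, it reads

$$\mathrm{Tr}_{23}\Big[\big(\mathrm{Tr}_1\,\rho^p\big)^{1/p}\Big]\ \le\ \mathrm{Tr}_3\Big[\big(\mathrm{Tr}_1\,\rho_{13}^p\big)^{1/p}\Big],\qquad0<p\le1.\tag{1.8}$$

They observed that the two sides agree at $p=1$, and that the derivative there is strong subadditivity. We shall put an observable into (1.8), so that the derivative produces a remainder term.

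Two definitions are needed. Operators on fewer than three factors are always extended by the identity $\mathbb 1$. For $a\in\mathcal H_1$, the symbol $|a\rangle$ denotes the map $b\mapsto a\otimes b$, and $\langle a|$ denotes its adjoint. For self-adjoint $W$ on $\mathcal H_1\otimes\mathcal H_2$, let

$$h(W)=\max\{\langle a\otimes b,\,W\,a\otimes b\rangle:\ \|a\|=\|b\|=1\}.$$

This is also the maximum of $\mathrm{Tr}\,\omega W$ over separable $\omega$. Given $\gamma>0$, we call $W$ *$\gamma$-admissible* if $\|W\|\le\gamma$ and, for each unit vector $a\in\mathcal H_1$, there is a finite decomposition

$$W|a\rangle=\sum_j|v_j\rangle\otimes M_j,\qquad\|v_j\|\le\gamma,\quad M_j\ge0,\quad\sum_jM_j=\mathbb 1,\tag{1.9}$$

with $v_j\in\mathcal H_1$ and $M_j$ acting on $\mathcal H_2$.

**Theorem 2** *Let $W$ be $\gamma$-admissible, let $\frac12\le p\le1$, and put $K=\mathbb 1+(1-p)W$. Then for every positive semidefinite $\rho$ on $\mathcal H_1\otimes\mathcal H_2\otimes\mathcal H_3$,*

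$$\mathrm{Tr}_{23}\Big[\big(\mathrm{Tr}_1\,K\rho^pK\big)^{1/p}\Big]\ \le\ e^{(1-p)\left(2h(W)/p+\gamma^2\right)}\ \mathrm{Tr}_3\Big[\big(\mathrm{Tr}_1\,\rho_{13}^p\big)^{1/p}\Big].\tag{1.10}$$

Taking $W=0$ and letting $\gamma\to0$ gives back (1.8) in this range of $p$. For general $W$, (1.10) is still an equality at $p=1$, and its derivative yields the following.

**Theorem 3** *If $W$ is $\gamma$-admissible and $\rho$ is a density matrix, then*

$$I(\rho)\ \ge\ \gamma^{-2}\big(\mathrm{Tr}\,\rho_{12}W-h(W)\big)_+^2,\tag{1.11}$$

*where $x_+=\max(x,0)$. In particular, $I(\rho)\ge\Delta_\to(\rho_{12})^2$.*

The last assertion doubles the constant of [LW14]. The gain in dimension, however, has a different source: the measurement $\{M_j\}$ in (1.9) *may depend on the vector $a$*. Writing a general contraction $W$ in terms of a single measurement, as in (1.6), costs a factor of order $d$. Doing so for one vector at a time costs only $2\sqrt d$.

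Several devices in the proof have precedents. Bounding a self-adjoint operator by means of a second norm goes back to Krein and to Lax [Lax]. Testing an eigenvector against its best product vector is akin to the argmax method used by Jeronimo, Wu and Xu for de Finetti theorems [JWX]. Complex interpolation underlies Lieb's concavity theorem [L73], and Wilde used it to obtain remainder terms for entropy inequalities [W]. The measurement built in Section IV is a commuting dilation of the kind studied in [DDSS].

Theorem 2 is proved in Section II, and it is differentiated in Section III. Section IV shows that every self-adjoint contraction is $2\sqrt{d_1}$-admissible and deduces Theorem 1. Section V gives an application to extendible states and records what is left undetermined.

## II. Proof of Theorem 2

We begin with an inequality that corresponds to $p=\frac12$. For $K=\mathbb 1$ and $\kappa=1$ it is a case of the monotonicity form of Lieb's concavity theorem.

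**Lemma 1** *Let $K$ be an operator on $\mathcal H_1\otimes\mathcal H_2$, and let $\kappa>0$. Suppose that, for every unit vector $a\in\mathcal H_1$, each of $K|a\rangle$ and $K^*|a\rangle$ can be written as a finite sum*

$$\sum_j|u_j\rangle\otimes N_j,\qquad\|u_j\|=1,\quad N_j\ge0,\quad\sum_jN_j\le\kappa\mathbb 1.\tag{2.1}$$

*Let $\rho$ be positive definite on $\mathcal H_1\otimes\mathcal H_2\otimes\mathcal H_3$, let $\sigma$ be positive definite on $\mathcal H_2\otimes\mathcal H_3$, and put $\sigma_3=\mathrm{Tr}_2\sigma$. Then for every operator $X$ on $\mathcal H_1\otimes\mathcal H_3$,*

$$\mathrm{Tr}\big[X^*K^*\sigma^{1/2}KX\rho^{1/2}\big]\ \le\ \kappa^2\,\mathrm{Tr}_{13}\big[X^*\sigma_3^{1/2}X\rho_{13}^{1/2}\big].\tag{2.2}$$

**Proof:** Give the operators on $\mathcal H_1\otimes\mathcal H_3$ the inner product

$$(Y,X)=\mathrm{Tr}_{13}\big[Y^*\sigma_3^{1/2}X\rho_{13}^{1/2}\big],$$

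and define a linear map on this space by

$$\mathcal T(X)=\sigma_3^{-1/2}\ \mathrm{Tr}_2\big[K^*\sigma^{1/2}KX\rho^{1/2}\big]\ \rho_{13}^{-1/2}.$$

Then

$$(Y,\mathcal T(X))=\mathrm{Tr}\big[(\sigma^{1/4}KY\rho^{1/4})^*(\sigma^{1/4}KX\rho^{1/4})\big].$$

Thus $\mathcal T$ is self-adjoint and positive semidefinite, and (2.2) says that its largest eigenvalue is at most $\kappa^2$. An eigenvalue can be estimated in any norm we like. We choose

$$\nu(X)=\max_{\|a\|=1}\big\|\langle a|X\big\|,$$

where $\|\langle a|X\|$ is the operator norm of the map $\langle a|X:\mathcal H_1\otimes\mathcal H_3\to\mathcal H_3$. It suffices to prove

$$\nu(\mathcal T(X))\le\kappa^2\,\nu(X)\qquad\text{for all }X.\tag{2.3}$$

Fix a unit vector $a$. Apply (2.1) to $K|a\rangle$, and then to each $K^*|u_j\rangle$. Taking adjoints, we have

$$\langle a|K^*=\sum_j\langle u_j|\otimes N_j,\qquad\langle u_j|K=\sum_k\langle u_{jk}|\otimes N_{jk},$$

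with $\sum_jN_j\le\kappa\mathbb 1$, and $\sum_kN_{jk}\le\kappa\mathbb 1$ for each $j$. Put $X_{jk}=\langle u_{jk}|X$, so that $\|X_{jk}\|\le\nu(X)$. Since $\sigma$ acts trivially on $\mathcal H_1$,

$$\langle a|K^*\sigma^{1/2}KX=\sum_{j,k}N_j\,\sigma^{1/2}N_{jk}X_{jk}.\tag{2.4}$$

Next fix unit vectors $\phi\in\mathcal H_3$ and $\psi\in\mathcal H_1\otimes\mathcal H_3$. Define linear maps $P$ and $Q$ on $\mathcal H_2$ by

$$Pb=\sigma^{1/2}\big(b\otimes\sigma_3^{-1/2}\phi\big),\qquad Qb=\rho^{1/2}\big(b\otimes\rho_{13}^{-1/2}\psi\big),$$

where $b$ is placed in the factor $\mathcal H_2$. Summing over an orthonormal basis of $\mathcal H_2$ gives

$$\mathrm{Tr}\,P^*P=\|\phi\|^2=1,\qquad\mathrm{Tr}\,Q^*Q=\|\psi\|^2=1.$$

The operator $N_{jk}$ acts on $\mathcal H_2$, and so commutes with $X_{jk}$. Hence (2.4) gives

$$\big\langle\phi,\ \langle a|\mathcal T(X)\,\psi\big\rangle=\sum_{j,k}\mathrm{Tr}\big[N_jP^*N_{jk}X_{jk}Q\big]=\sum_{j,k}\mathrm{Tr}\big[P_{jk}^*X_{jk}Q_{jk}\big],\tag{2.5}$$

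where $P_{jk}=N_{jk}^{1/2}PN_j^{1/2}$ and $Q_{jk}=N_{jk}^{1/2}QN_j^{1/2}$. Writing $\|\cdot\|_2$ for the Hilbert–Schmidt norm, and summing first over $k$ and then over $j$, we find

$$\sum_{j,k}\|P_{jk}\|_2^2=\sum_{j,k}\mathrm{Tr}\big[N_jP^*N_{jk}P\big]\le\kappa\sum_j\mathrm{Tr}\big[N_jP^*P\big]\le\kappa^2.$$

The same bound holds for the $Q_{jk}$. By the Schwarz inequality, the modulus of (2.5) is at most $\kappa^2\nu(X)$. Taking the maximum over $a$, $\phi$ and $\psi$ proves (2.3). $\square$

Now let $W$ be $\gamma$-admissible, and write $h=h(W)$. For $\mathrm{Re}\,z\ge0$, define

$$K(z)=\mathbb 1+zW,\qquad\kappa(z)=\exp\Big(h\,\mathrm{Re}\,z+\tfrac12\gamma^2|z|^2\Big).$$

We claim that $K(z)$ satisfies the hypothesis of Lemma 1 with the constant $\kappa(z)$. Since $K(z)^*=K(\bar z)$ and $\kappa(\bar z)=\kappa(z)$, it is enough to consider $K(z)|a\rangle$. By (1.9),

$$K(z)|a\rangle=\sum_j|a+zv_j\rangle\otimes M_j.$$

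After zero terms are dropped, this has the form (2.1) with $N_j=\|a+zv_j\|\,M_j$. The inequality $t\le\frac12(1+t^2)$ gives

$$\|a+zv_j\|\le1+\mathrm{Re}\big(z\langle a,v_j\rangle\big)+\tfrac12\gamma^2|z|^2.$$

Moreover, $\sum_j\langle a,v_j\rangle M_j=\langle a|W|a\rangle$ is self-adjoint and is at most $h\mathbb 1$. Therefore

$$\sum_jN_j\ \le\ \mathbb 1+(\mathrm{Re}\,z)\,\langle a|W|a\rangle+\tfrac12\gamma^2|z|^2\,\mathbb 1\ \le\ \kappa(z)\mathbb 1,\tag{2.6}$$

as claimed.

The remaining step is to interpolate between $p=\frac12$ and $p=1$. There is nothing to prove at $p=1$, so let $\theta=1-p\in(0,\frac12]$. By continuity we may assume that $\rho$ is positive definite. Let $\sigma$ be a positive definite density matrix on $\mathcal H_2\otimes\mathcal H_3$, and define

$$X(z)=\sigma_3^{(\theta-z)/2}\rho_{13}^{(z-\theta)/2},\qquad F(z)=\sigma^{z/2}K(z)X(z)\rho^{(1-z)/2},\qquad m=\mathrm{Tr}_{13}\big[\sigma_3^{\theta}\rho_{13}^{p}\big].$$

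For $z=x+iy$, with the argument $z$ suppressed on the right,

$$\|F(z)\|_2^2=\mathrm{Tr}\big[X^*K^*\sigma^xKX\rho^{1-x}\big],\tag{2.7}$$

while cyclicity of the trace gives

$$\mathrm{Tr}_{13}\big[X^*\sigma_3^xX\rho_{13}^{1-x}\big]=m.\tag{2.8}$$

On the line $x=\frac12$, Lemma 1 together with (2.7) and (2.8) shows that

$$\|F(z)\|_2^2\le\kappa(z)^2\,m.\tag{2.9}$$

On the line $x=0$ we have $K^*K=\mathbb 1+y^2W^2\le e^{\gamma^2y^2}\mathbb 1=\kappa(z)^2\mathbb 1$, and so (2.9) holds there too.

On both lines $\mathrm{Re}(z-z^2)=x-x^2+y^2=|z|^2$. Consequently the entire function

$$G(z)=\exp\Big(-hz-\tfrac12\gamma^2(z-z^2)\Big)\,F(z)$$

satisfies $\|G(z)\|_2^2\le m$ on the boundary of the strip $0\le x\le\frac12$. In the strip, $F$ grows at most linearly, so $G$ tends to zero as $|y|\to\infty$. By the maximum principle, $\|G(\theta)\|_2^2\le m$. Since $X(\theta)=\mathbb 1$ and $K(\theta)$ is the operator $K$ of the theorem, this says

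$$\mathrm{Tr}_{23}\big[\sigma^{1-p}\,\mathrm{Tr}_1(K\rho^pK)\big]\ \le\ e^{(1-p)(2h+p\gamma^2)}\ \mathrm{Tr}_3\big[\sigma_3^{1-p}\,\mathrm{Tr}_1\rho_{13}^p\big].\tag{2.10}$$

Finally, Hölder's inequality and its case of equality show that, for $Y\ge0$,

$$\big(\mathrm{Tr}\,Y^{1/p}\big)^p=\sup_\tau\ \mathrm{Tr}\big[\tau^{1-p}Y\big],$$

the supremum being over positive definite density matrices $\tau$. Use this with $\tau=\sigma_3$ to bound the right side of (2.10) independently of $\sigma$. Then take the supremum over $\sigma$ on the left, and raise both sides to the power $1/p$. The result is (1.10). $\square$

## III. Proof of Theorem 3

By continuity of the entropy, we may assume that the density matrix $\rho$ is positive definite. Again write $p=1-\theta$. Both sides of (1.10) are smooth near $\theta=0$, where they equal $1$.

If $Y(\theta)$ is a smooth family of positive definite matrices, then

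$$\frac{d}{d\theta}\,\mathrm{Tr}\,Y(\theta)^{1/(1-\theta)}\Big|_{\theta=0}=\mathrm{Tr}\,Y'(0)+\mathrm{Tr}\,Y(0)\ln Y(0).\tag{3.1}$$

On the left side of (1.10),

$$Y(\theta)=\mathrm{Tr}_1\big[(\mathbb 1+\theta W)\rho^{1-\theta}(\mathbb 1+\theta W)\big].$$

Here $Y(0)=\rho_{23}$ and $\mathrm{Tr}\,Y'(0)=2\,\mathrm{Tr}\,\rho_{12}W+S(\rho_{123})$. On the right side, $Y(\theta)=\mathrm{Tr}_1\rho_{13}^{1-\theta}$, with $Y(0)=\rho_3$ and $\mathrm{Tr}\,Y'(0)=S(\rho_{13})$. Since (1.10) holds for small $\theta>0$, comparison of the derivatives gives

$$2\,\mathrm{Tr}\,\rho_{12}W+S(\rho_{123})-S(\rho_{23})\ \le\ 2h(W)+\gamma^2+S(\rho_{13})-S(\rho_3).$$

For $\lambda>0$, the operator $\lambda W$ is $\lambda\gamma$-admissible and $h(\lambda W)=\lambda h(W)$. Hence

$$I(\rho)\ \ge\ 2\lambda\big(\mathrm{Tr}\,\rho_{12}W-h(W)\big)-\lambda^2\gamma^2\qquad\text{for all }\lambda>0.\tag{3.2}$$

The supremum over $\lambda$ is (1.11).

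An operator of the form (1.6) is $1$-admissible: it lies between $-\mathbb 1$ and $\mathbb 1$, and (1.9) holds with $v_j=W_ja$. These operators form a convex set, and the separable states form a compact convex set. By the minimax theorem,

$$\Delta_\to(\rho_{12})=\min_\omega\ \sup_W\ \mathrm{Tr}(\rho_{12}-\omega)W=\sup_W\big(\mathrm{Tr}\,\rho_{12}W-h(W)\big),\tag{3.3}$$

where $W$ runs over (1.6). Thus (1.11) implies $I(\rho)\ge\Delta_\to(\rho_{12})^2$. $\square$

## IV. Admissible Observables and Proof of Theorem 1

To handle an arbitrary observable, we construct the measurement in (1.9) by averaging over a finite group of phases.

**Lemma 2** *Every self-adjoint $W$ on $\mathcal H_1\otimes\mathcal H_2$ with $\|W\|\le1$ is $2\sqrt{d_1}$-admissible.*

**Proof:** Fix a unit vector $a$ and an orthonormal basis $e_1,\dots,e_{d_1}$ of $\mathcal H_1$. Put $w_k=\langle e_k|W|a\rangle$, an operator on $\mathcal H_2$. Then

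$$W|a\rangle=\sum_k|e_k\rangle\otimes w_k,\qquad\sum_kw_k^*w_k=\langle a|W^2|a\rangle\le\mathbb 1.\tag{4.1}$$

Let $\mathcal G=\{1,i,-1,-i\}^{d_1}$. For $g\in\mathcal G$, define

$$L_g=\sum_k\overline{g_k}\,w_k,\qquad M_g=\frac{(\mathbb 1+L_g)^*(\mathbb 1+L_g)}{2|\mathcal G|},\qquad v_g=2\sum_kg_ke_k.$$

Clearly $M_g\ge0$ and $\|v_g\|=2\sqrt{d_1}$. The average over $\mathcal G$ of $g_k\overline{g_l}$ is $\delta_{kl}$, and that of $g_kg_l$ is zero. Every monomial of odd degree averages to zero because of the symmetry $g\mapsto-g$. It follows that

$$\sum_gM_g=\tfrac12\Big(\mathbb 1+\sum_kw_k^*w_k\Big)\le\mathbb 1,\qquad\sum_gg_kM_g=\tfrac12w_k.\tag{4.2}$$

The second identity gives $\sum_g|v_g\rangle\otimes M_g=W|a\rangle$. Adjoining one more term, with vector $0$ and operator $\mathbb 1-\sum_gM_g$, we obtain (1.9). $\square$

**Proof of Theorem 1** Both $I$ and $\Delta$ are unchanged when the first two spaces are interchanged, so we may suppose that $d=d_1$. As in (3.3), the minimax theorem gives

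$$\Delta(\rho_{12})=\max\big\{\mathrm{Tr}\,\rho_{12}W-h(W):\ W=W^*,\ \|W\|\le1\big\}.\tag{4.3}$$

By Lemma 2, Theorem 3 applies to the maximizer with $\gamma^2=4d$. This proves (1.3), and with it the lower bound in (1.4).

For the upper bound we recall the example of [CSW]. Let $n=\lfloor d/2\rfloor$, and let $\rho$ be the normalized projection onto the antisymmetric subspace of $(\mathbb C^d)^{\otimes(n+1)}$. Take $\mathcal H_1$ and $\mathcal H_2$ to be the first two factors, and $\mathcal H_3$ to be the product of the remaining $n-1$.

The marginal on any $r$ factors is supported on $\wedge^r\mathbb C^d$ and is invariant under the irreducible action of the unitary group there. It is therefore the normalized projection onto that space, and has entropy $\ln\binom dr$. Hence

$$I(\rho)=2\ln\binom dn-\ln\binom d{n+1}-\ln\binom d{n-1}=\begin{cases}2\ln\dfrac{d+2}{d},&d\ \text{even},\\[2mm]\ln\dfrac{d+3}{d-1},&d\ \text{odd}.\end{cases}\tag{4.4}$$

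In the even case this is clearly at most $4/d$. In the odd case, the inequality $\ln t\le t^{1/2}-t^{-1/2}$ for $t\ge1$ bounds it by $4/\sqrt{(d-1)(d+3)}\le4/d$.

Now let $W$ be minus the operator that interchanges the first two factors. Then $\mathrm{Tr}\,\rho_{12}W=1$, whereas

$$\langle a\otimes b,\,W\,a\otimes b\rangle=-|\langle a,b\rangle|^2\le0.$$

By (4.3), $\Delta(\rho_{12})\ge1$, and therefore $c_d\le4/d$. $\square$

## V. Extendible States and the Best Constant

A state $\rho_{12}$ is *$k$-extendible* if there is a density matrix $\tau$ on $\mathcal H_1\otimes\mathcal H_2^{\otimes k}$ whose marginal on $\mathcal H_1$ and any one of the $k$ copies of $\mathcal H_2$ equals $\rho_{12}$. As in [BCY], a faithfulness inequality limits the entanglement of such a state.

**Theorem 4** *If $\rho_{12}$ is $k$-extendible and $d=\min(d_1,d_2)$, then*

$$\Delta(\rho_{12})\ \le\ \Big(\frac{8\,d\ln d_1}{k}\Big)^{1/2}.\tag{5.1}$$

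**Proof:** For $0\le j\le k$, let $s_j$ be the entropy of the marginal of $\tau$ on $\mathcal H_1$ and the first $j$ copies, minus the entropy of its marginal on those $j$ copies alone. Then $|s_j|\le\ln d_1$, by subadditivity and the triangle inequality for the entropy.

The difference $s_{j-1}-s_j$ is the quantity (1.1), with the $j$th copy as the second space and the first $j-1$ copies as the third. By (1.3) it is at least $\Delta(\rho_{12})^2/4d$. Summing over $j$ gives $k\,\Delta(\rho_{12})^2/4d\le2\ln d_1$. $\square$

The same argument based on (1.7) requires $k$ of order $d^2\ln d_1$ to make $\Delta$ small, whereas (5.1) requires only order $d\ln d_1$. The antisymmetric state on $\mathbb C^d\otimes\mathbb C^d$ is $(d-1)$-extendible and has $\Delta\ge1$, so for $d_1=d_2$ at most the logarithm can be spared. For states symmetric in all of their factors, the optimal de Finetti bounds are those of [JWX].

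The power of $\Delta$ in (1.3) cannot be lowered, even for two qubits. Let $\mathcal H_3=\mathbb C$, and let $\rho_{12}$ be the pure state given by $\sqrt{1-\varepsilon^2}\,|00\rangle+\varepsilon|11\rangle$. The contraction

$$W=|00\rangle\langle11|+|11\rangle\langle00|-|01\rangle\langle01|-|10\rangle\langle10|$$

has $h(W)\le0$ by the arithmetic–geometric mean inequality. Thus (4.3) gives $\Delta\ge2\varepsilon\sqrt{1-\varepsilon^2}$, while $I(\rho)=2S(\rho_1)$ is of order $\varepsilon^2\ln(1/\varepsilon)$.

So (1.3) has the right power of $d$ at any fixed distance $\Delta\le1$, and the right power of $\Delta$ in any fixed dimension. Two finer questions are not settled here. One is the exact value of $c_d$ within the factor $16$ allowed by (1.4). The other is whether the order $\Delta^2/d$ is attained when $\Delta\to0$ and $d\to\infty$ simultaneously.
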